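\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ucd}{\underline{\operatorname{cd}}}
\newcommand{\egamma}{\underline{\operatorname{E}}\Gamma}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}

\begin{document}

\title{Acyclic proper actions and Bredon cohomology for groups with bounded $p$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
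\maketitle

\noindent{\bf keywords: }Bredon cohomology, classifying space for proper actions, Kropholler--Mislin conjecture, right-angled Artin groups.

\begin{abstract}
Kropholler and Mislin conjectured that a group acting properly on a finite dimensional contractible complex has a finite dimensional classifying space for proper actions. We show that this fails if the complex is only required to be acyclic at one prime at a time and its dimension may grow with the prime, however slowly. Given a function $\omega\geq5$ tending to infinity, we construct a two-generator residually finite group with the following properties. For every prime $p$ its finite $p$-subgroups have order at most $p^{\omega(p)}$, and it acts properly on a $\Zp$-acyclic complex of dimension at most $\omega(p)$. It has virtual cohomological dimension two over every field. Its Bredon cohomological dimension is infinite over every ring. We also obtain finitely presented examples. The conjecture itself remains open.
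\end{abstract}

\section{Introduction}

\noindent Every group $\Gamma$ has a classifying space for proper actions $\egamma$, but it can be hard to decide whether this space may be chosen finite dimensional. By a theorem of Serre, it is enough that some subgroup of finite index has finite integral cohomological dimension (\cite{Brown} VIII). Kropholler and Mislin \cite{KM} and L\"uck \cite{Luck} found criteria for groups that need not be virtually torsion free. These combine a cohomological hypothesis with a uniform bound on the finite subgroups. The central open problem in the subject is whether that bound can be dropped when the hypothesis is geometric.

\bigskip

\noindent{\bf Conjecture (Kropholler--Mislin):} {\sl If $\Gamma$ acts with finite stabilizers on a finite dimensional contractible $CW$-complex, then $\egamma$ has a finite dimensional model.}

\bigskip

We refer to Gandini and Nucinkis \cite{GN} for the history of the conjecture and for classes of groups with unbounded torsion where it holds.

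The algebraic counterpart of the dimension of $\egamma$ is the Bredon cohomological dimension $\ucd_R\Gamma$, where $R$ is a coefficient ring. Mart\'{\i}nez-P\'erez \cite{MP} studied it for groups whose finite subgroups are nilpotent or $p$-groups. She asked for which rings and which groups it agrees with the virtual cohomological dimension (\cite{MP} Question D). Over $\Z$ the two can differ (\cite{LN}, \cite{MP}, \cite{LP}), but by Serre's theorem the difference is finite.

The tool that leads from an acyclic complex to its fixed point sets is Smith theory, which works with one prime at a time. So it is natural to expect that finite dimensionality of $\egamma$ can be tested prime by prime, at least when the $p$-torsion is bounded for each $p$. Our main result shows that it cannot, even when the local bounds are as close to uniform as we like.

\bigskip

\noindent{\bf Theorem A:} {\sl Let $\omega$ be a function from the set of primes to $\{5,6,7,\ldots\}$ with $\omega(p)\to\infty$. There is a two-generator residually finite group $\Gamma$ with the following properties.
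\begin{itemize}
\item[i)] For every prime $p$, the finite $p$-subgroups of $\Gamma$ have order at most $p^{\omega(p)}$, and $\Gamma$ acts on a $\Zp$-acyclic $CW$-complex of dimension at most $\omega(p)$ whose stabilizers are finite $p$-groups.
\item[ii)] If $R$ is a field or one of the rings $\Zp$, then $\Gamma$ has a subgroup of finite index whose cohomological dimension over $R$ is two.
\item[iii)] $\ucd_R\Gamma=\infty$ for every ring $R$. In particular, $\egamma$ has no finite dimensional model.
\end{itemize}}

\bigskip

The hypothesis of the conjecture gives proper $\Zp$-acyclic complexes of one fixed dimension for all $p$. Theorem A says that this fixed dimension cannot be replaced by any function of $p$ that tends to infinity. It also shows that the analogues over a field of the conjecture and of Serre's theorem are false, and that a single group refutes them for all fields at once. We know of no published example even for one field. The control at \emph{every} prime, including those that divide the orders of finite subgroups, is the main point of the construction. The complexes in i) also show that $\Gamma$ has finite Bredon dimension over $\Zp$ for the family of finite $p$-subgroups. The group is not virtually torsion free, so it has no bearing on the size of the gap in Serre's theorem over $\Z$.

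There is also a statement with integral coefficients. Following \cite{Luck}, a group satisfies $B(d)$ if, for the Weyl group $W$ of any finite subgroup, every $\Z W$-module that is projective over all finite subgroups has projective dimension at most $d$. L\"uck proved that $B(d)$, together with a bound on the lengths of chains of finite subgroups, gives a finite dimensional $\egamma$ (\cite{Luck} Theorem 1.10).

\bigskip

\noindent{\bf Theorem B:} {\sl The group of Theorem A satisfies $B(2)$. Thus in L\"uck's theorem the bound on the lengths of the finite subgroups cannot be weakened to the bound $\omega(p)$ on the lengths of the finite $p$-subgroups.}

\bigskip

The construction is effective, and a Higman embedding gives the following.

\bigskip

\noindent{\bf Theorem C:} {\sl Let $\omega$ be as in Theorem A and computable. There is a finitely presented group $\Gamma^*$ with $\ucd_R\Gamma^*=\infty$ for every ring $R$ and with the following property. For every prime $p$, its finite $p$-subgroups have order at most $p^{\omega(p)}$, and it acts properly on a $\Zp$-acyclic complex of dimension at most $\omega(p)+3$.}

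\bigskip

The group $\Gamma$ is a direct limit of subgroups of finite extensions of right-angled Artin groups. Each of these has a subgroup of finite index that acts on a tree, and at the next step we make the vertex stabilizers virtually abelian, and then finite. This kills homology in degrees above one. Every step uses a new prime, and that prime is chosen after the number of its factors in the index has been bounded. This order of choices is what allows $\omega$ to be arbitrary.

Several ingredients come from earlier work. The map that records the walls crossed by a path is modelled on the special cube complexes of Haglund and Wise \cite{HW}. Making a convex subgroup finite while keeping the group large is the idea of the Agol--Groves--Manning appendix to \cite{Agol}. We need an explicit substitute for their theorem, because we must control the primes that occur. Infinite groups in which small subsets generate finite subgroups go back to Golod \cite{Golod}, see also \cite{EJ}. Their use with Helly's theorem is as in \cite{ABJLMS}.

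We have not settled the Kropholler--Mislin conjecture. Our method forces the orders of the $p$-subgroups to involve an unbounded exponent, and we do not know the answer to the following.

\bigskip

\noindent{\bf Question D:} Is there a group satisfying i) and iii) of Theorem A with $\omega$ constant?

\bigskip

Section \ref{first} contains the general lemmas and Section \ref{step} the inductive step. Theorems A and B are proved in Section \ref{limit}, and Theorem C in Section \ref{fp}. All coefficient rings are commutative with $1\neq0$.

\section{Basics on Bredon cohomology and first results}\label{first}

\noindent Let $\HH$ be a family of subgroups of $\Gamma$. A Bredon module over $R$ is a contravariant functor from the category of orbits $\Gamma/H$, $H\in\HH$, to $R$-modules. The Bredon cohomological dimension for $\HH$ is the projective dimension of the constant functor $R$. For the family of finite subgroups it is denoted $\ucd_R\Gamma$, and it does not increase on passing to a subgroup.

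A $\Gamma$-$CW$-complex is proper if its stabilizers are finite. It is a model for $\egamma$ if moreover every finite subgroup has contractible fixed point set. If $X$ has stabilizers in $\HH$ and $X^H$ is $R$-acyclic for all $H\in\HH$, then $\Gamma/H\mapsto C_\bullet(X^H;R)$ is a projective resolution of the constant functor. We write $WH=N_\Gamma(H)/H$. The symbols $\cd_R$ and $\hd_R$ denote the ordinary cohomological and homological dimensions, and $\pd$ and $\fd$ the projective and flat dimensions of a module.

Our lower bound is a form of Helly's theorem.

\begin{lemma}\label{helly} Suppose that $g_1,\ldots,g_k\in\Gamma$, $k\geq2$, generate an infinite group and that any $k-1$ of them generate a finite group. Then $\ucd_R\Gamma\geq k-1$ for every $R$.
\end{lemma}
\begin{proof} Let $X$ be a model for $\egamma$ and let $U$ be the union of the sets $X^{\langle g_i\rangle}$. Any $k-1$ or fewer of these sets have contractible intersection, and the intersection of all of them is empty. By the nerve theorem $U\simeq S^{k-2}$, so $H_{k-1}(X,U;R)\cong R$. Consider the additive functor
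$$\Phi(M)=\operatorname{Coker}\Big(\bigoplus_{i}M(\Gamma/\langle g_i\rangle)\to M(\Gamma/1)\Big)$$
on Bredon modules. It takes the Bredon chain complex of $X$ to $C_\bullet(X,U;R)$. Any projective resolution $P_\bullet$ of the constant functor is chain homotopy equivalent to that complex. Hence $H_{k-1}(\Phi(P_\bullet))\neq0$, and $P_{k-1}\neq0$.
\end{proof}

The upper bounds rest on the following version of Serre's argument.

\begin{lemma}\label{serre} Let $N$ be a subgroup of finite index in $W$ with $\cd_RN<\infty$. Let $M$ be an $RW$-module that is projective over every finite subgroup. Then
$$\pd_{RW}M\leq\cd_RN\qquad\text{and}\qquad\fd_{RW}M\leq\hd_RN.$$
\end{lemma}
\begin{proof} We may assume that $N$ is normal. Take a free $RN$-resolution of $R$ of finite length and form its tensor induction to $W$. This is an $RW$-resolution of $R$ of finite length. Each term has an $R$-basis that $W$ permutes up to sign, and $N$ permutes it freely. So each term is a direct sum of modules $R^\varepsilon\uparrow_H^W$, with $H$ finite and $\varepsilon$ a sign character. The module $M\otimes_R(R^\varepsilon\uparrow_H^W)\cong(M\otimes_RR^\varepsilon)\uparrow_H^W$ is projective. Tensoring the resolution with $M$, which is $R$-projective, therefore shows that $n=\pd_{RW}M$ is finite.

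The functor $\operatorname{Ext}^n_{RW}(M,-)$ is right exact, and every module $U$ is a quotient of $U\downarrow_N\uparrow^W$. As induction and coinduction from $N$ agree, $\operatorname{Ext}^n_{RN}(M,U)$ maps onto $\operatorname{Ext}^n_{RW}(M,U)$. Hence $n\leq\pd_{RN}M\leq\cd_RN$. Dually, the highest non-zero functor $\operatorname{Tor}^{RW}_i(-,M)$ is left exact and $U$ embeds in $U\downarrow_N\uparrow^W$. This gives $\fd_{RW}M\leq\fd_{RN}M\leq\hd_RN$.
\end{proof}

The next result is the argument of \cite{Luck} carried out at a single prime.

\begin{proposition}\label{local} Let $R=\Zp$. Assume that $\Gamma$ has a subgroup $N$ of finite index with $\cd_RN\leq2$, and that its finite $p$-subgroups have order at most $p^\ell$. Then there is a $\Gamma$-$CW$-complex $X$ of dimension at most $3\ell+5$ whose stabilizers are finite $p$-groups, and such that $X^P$ is simply connected and $R$-acyclic for every finite $p$-subgroup $P$, including $P=1$.
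\end{proposition}
\begin{proof} We construct $\emptyset=X_{\ell+1}\subseteq X_\ell\subseteq\ldots\subseteq X_0=X$. The stabilizers of $X_k$ will be $p$-groups of order at least $p^k$, and $X_k^P$ will be simply connected and $R$-acyclic for every finite $p$-subgroup $P$ of order at least $p^k$.

Suppose that $X_{k+1}$ is given and put $n=\max\{2,\dim X_{k+1}\}$. Let $P$ represent a conjugacy class of subgroups of order $p^k$, and put $W=WP$. Attaching cells of type $\Gamma/P$ amounts to attaching free $W$-cells to $Y=X_{k+1}^P$. It does not change the fixed sets of larger $p$-subgroups, or of the other classes of order $p^k$. So we may treat each class separately. Since $\cd_RN$ is finite, $N$ has no $p$-torsion. Hence $N\cap N_\Gamma(P)$ embeds in $W$ with finite index, and Lemma \ref{serre} applies to $W$.

Attach free $W$-cells to $Y$ to get an $(n-1)$-connected complex $Y'$ of dimension at most $n$. The module $M=H_n(Y';R)$ is $R$-free. We claim that it is projective over every finite subgroup of $W$. Primes other than $p$ are invertible in $R$, so it suffices to consider a non-trivial finite $p$-subgroup $T$. The fixed sets in $Y'$ of the non-trivial subgroups of $T$ are $R$-acyclic by induction, and they are closed under intersection. So their union $Y'_s$ is $R$-acyclic. Then $C_\bullet(Y',Y'_s;R)$ is a complex of free $RT$-modules in degrees $0,\ldots,n$ whose only homology is $M$, in degree $n$. Such a complex splits, and the claim follows. By Lemma \ref{serre}, $\pd_{RW}M\leq2$.

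Attach free cells of dimensions $n+1$ and $n+2$ to get an $(n+1)$-connected complex $Y''$. The exact sequence
$$0\to H_{n+2}(Y'';R)\to C_{n+2}(Y'',Y';R)\to C_{n+1}(Y'',Y';R)\to M\to0$$
shows that $H_{n+2}(Y'';R)$ is projective. After wedging on enough free orbits of $(n+2)$-spheres it is free, by the Eilenberg swindle. Multiplying the elements of a basis by units of $R$, we may assume that they are integral classes. They are then spherical by the Hurewicz theorem. Attaching free $(n+3)$-cells along them gives a simply connected $R$-acyclic complex. Thus $\dim X_k\leq n+3$, and $\dim X_0\leq3\ell+5$.
\end{proof}

\section{Finite extensions of right-angled Artin groups}\label{step}

\noindent Let $L$ be a finite simplicial graph with vertex set $V$. The right-angled Artin group $A_L$ has generators $x_v$, $v\in V$, and $x_v$ commutes with $x_w$ whenever $v$ and $w$ are adjacent. We use the following notation.
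\begin{itemize}
\item For $U\subseteq V$, $A_U$ is the subgroup generated by the $x_v$ with $v\in U$.
\item $\lk v$ is the set of vertices adjacent to $v$.
\item $a_v:A_L\to\Z$ is the exponent sum in $x_v$.
\item For a prime $r$, $A_L(r)$ is the quotient of $A_L$ by the relations $x_v^r=1$.
\end{itemize}
We call $L$ \emph{irreducible} if it has at least two vertices and its complement graph is connected.

Let $F$ be the free group on $\lambda_1,\lambda_2$. We consider homomorphisms $\rho:F\to A_L\rtimes S$, where $S$ is a finite group acting on $L$, not necessarily faithfully. Given such a $\rho$, we put
$$N=\Ker(F\to S),\qquad B=\rho(N)\leq A_L,$$
and we write $\rho^{(r)}:F\to A_L(r)\rtimes S$ for the reduction of $\rho$.

\begin{definition}\label{full}{\rm The homomorphism $\rho$ is \emph{full} if
\begin{itemize}
\item[(F1)] $L$ is irreducible;
\item[(F2)] the map $F\to S$ is onto;
\item[(F3)] the restrictions of the $a_v$ to $B$ are all non-zero, and they are not all proportional;
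\item[(F4)] for every odd prime $r$, the group $\rho^{(r)}(F)$ is generated by elements of odd order.
\end{itemize}}
\end{definition}

\begin{example}\label{start}{\rm Let $L$ consist of two non-adjacent vertices and let $S=1$. Then $A_L=F$, and the identity map is full.}
\end{example}

We shall build finite quotients of $A_L$ from the Magnus expansion. For $m\geq1$, let $\mathcal M_m$ be the ring of integral polynomials in variables $X_v$, where adjacent variables commute and monomials of degree greater than $m$ are zero. Define $\mu:A_L\to\mathcal M_m^\times$ by $\mu(x_v)=1+X_v$. It kills the term $\gamma_{m+1}(A_L)$ of the lower central series. For each $g\neq1$ we have $\mu(g)\neq1$ once $m$ is large \cite{DK}.

For a prime $r>m$, let $P$ be the image of $A_L$ in $(\mathcal M_m/r\mathcal M_m)^\times$. It is a finite $r$-group, and it has exponent $r$ because $(1+u)^r=1+u^r=1$. We write $\bar g$ for the image of $g$ in $P$, and $P_U$ for the image of $A_U$.

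A \emph{tour} is a sequence $t=(t_1,\ldots,t_m)$ of vertices such that
\begin{itemize}
\item consecutive terms are distinct and non-adjacent, and
\item $t$ is the concatenation of three blocks, each containing every vertex.
\end{itemize}
If $L$ is irreducible, there are tours of every sufficiently large length. The monomial $X_t=X_{t_1}\cdots X_{t_m}$ has only one spelling, as no two consecutive letters commute.

\begin{lemma}\label{tour} Let $t$ be a tour of length $m$ and let $g\in A_L$. If the coefficient of $X_t$ in $\mu(g)$ is not divisible by $r$, then
$$\bar g\notin P_{V\setminus v}\,P_{V\setminus u}\,P_{V\setminus w}\qquad\text{for all }u,v,w\in V.$$
\end{lemma}
\begin{proof} An element of this product is a linear combination of monomials $Y_1Y_2Y_3$ whose factors omit $X_v$, $X_u$ and $X_w$ respectively. If $X_t$ were such a monomial, then $t$ would split into three consecutive parts omitting $v$, $u$ and $w$. The first part would lie within the first block and the last part within the third block. So the middle part would contain the second block, and hence $u$.
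\end{proof}

The following is the inductive step. It is essential that $q$ does not depend on $r$.

\begin{proposition}\label{main} Let $\rho:F\to A_L\rtimes S$ be full, let $n\geq1$, and let $\Sigma$ be a finite subset of $F\setminus\Ker\rho$. There is an integer $q$ with the following property. For every sufficiently large prime $r$ there is a full homomorphism $\rho':F\to A_{L'}\rtimes S'$ such that, with $V'$ the vertex set of $L'$ and $N'=\Ker(F\to S')$:
\begin{itemize}
\item[i)] $\Ker\rho^{(r)}\leq\Ker\rho'$.
\item[ii)] $N'\leq N$, and $|N:N'|=r^e$ with $1\leq e\leq q$.
\item[iii)] For all $g\in A_L$, all $u\in V$ and all primes $r'$, the group $\rho^{-1}(gA_{V\setminus u}g^{-1})$ has finite image under $\rho'^{(r')}$.
\item[iv)] $N'$ has a finite generating set such that any $n$ of its elements are sent by $\rho'$ into a common subgroup $A_U$ with $U\neq V'$.
\item[v)] $\Sigma\cap N'=\emptyset$.
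\end{itemize}
\end{proposition}

\begin{proof} {\bf Step 1: the choices that precede $r$.} Let $\Lambda=\{\lambda_1^{\pm1},\lambda_2^{\pm1}\}$. For $\lambda\in\Lambda$ write $\rho(\lambda)=g_\lambda s_\lambda$ with $g_\lambda\in A_L$ and $s_\lambda\in S$. Fix a word for each $g_\lambda$, and let $\kappa$ be twice the largest of their lengths. Let $D_0\subseteq A_L$ be the set of all initial segments of these words, including the empty one, and put
$$D=D_0\cup\{g_\lambda\, s_\lambda(d)\mid\lambda\in\Lambda,\ d\in D_0\}.$$

By (F1) and (F3) there are distinct non-adjacent vertices $y,z$ such that $a_y$ and $a_z$ are linearly independent on $B$. Otherwise proportionality would spread along the connected complement graph. Choose $b_1,b_2\in B$ with
$$(a_y,a_z)(b_1)=(\alpha,0),\qquad(a_y,a_z)(b_2)=(0,\beta),\qquad\alpha\beta\neq0.$$
By (F3) we may also choose $b_0\in B$ with $a_v(b_0)\neq0$ for every $v$.

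Choose $m$ so large that there is a tour $t$ of length $m$, and that $\mu(\rho(w))\neq1$ for all $w\in\Sigma\cap N$. Write $\mu(b_0)=1+\xi$. For $d,d'\in D$ we have
$$\mu(d^{-1}b_0^kd')=\sum_{i=0}^m\binom ki\,\mu(d)^{-1}\xi^i\mu(d').$$
The term with $i=m$ is $\binom km\big(\sum_va_v(b_0)X_v\big)^m$. So the coefficient of $X_t$ is a polynomial in $k$ of degree $m$, with leading coefficient $\prod_ia_{t_i}(b_0)/m!\neq0$. Fix $k$ such that these coefficients are non-zero for all $d,d'\in D$.

The group $N$ is finitely generated. Let $e_1,\ldots,e_q$ be the left-normed commutators of weight at most $m$ in a finite generating set, ordered by weight. Every element of $N$ is congruent modulo $\gamma_{m+1}(N)$ to a product $e_1^{n_1}\cdots e_q^{n_q}$. Let $C$ be the sum of $|S|$ and the lengths of the $e_i$ in $F$.

Now let $r$ be any prime such that
\begin{itemize}
\item $r>m+1$ and $r>3\kappa Cn$;
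\item $r$ divides neither $\alpha\beta$ nor any of the coefficients of $X_t$ just considered;
\item $\mu(\rho(w))\not\equiv1\pmod r$ for all $w\in\Sigma\cap N$.
\end{itemize}
Only finitely many primes are excluded. The group $S$ acts on $P$. Let $S'$ be the image of $F$ in $P\rtimes S$, and let $N'$ be the kernel of $F\to S'$.

Property v) is clear. The group $N/N'$ is the image of $B$ in $P$. It has exponent $r$, and it maps onto $(\Z/r)^2$ under $(a_y,a_z)$. Each of its elements is represented by a product $e_1^{n_1}\cdots e_q^{n_q}$ with $0\leq n_i<r$. This proves ii). It also shows that
\begin{equation}\label{diam}
\text{every element of $S'$ is represented by a word in $F$ of length at most $Cr$.}
\end{equation}

\medskip

\noindent{\bf Step 2: walls.} A \emph{wall of type $v$} is a pair $[g,v]=(gP_{\lk v},v)$ with $g\in P$. The group $P\rtimes S$ acts on the set $\WW$ of walls by $hs\cdot[g,v]=[h\,s(g),s(v)]$. We say that $[g,v]$ and $[g',v']$ are \emph{close} if
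$$g^{-1}g'\in P_{\lk v}\,P_{V\setminus u}\,P_{\lk v'}\qquad\text{for some }u\in V.$$
This relation is reflexive, symmetric and invariant. Let $\widehat L$ be the graph with vertex set $\WW$ in which distinct close walls are adjacent. Let $\hat x_v$ be the generator of $A_{\widehat L}$ given by the wall $[1,v]$. Define
$$f:A_L\rtimes S\longrightarrow A_{\widehat L}\rtimes(P\rtimes S),\qquad f(x_v)=\hat x_v\,\bar x_v\,\hat x_v^{-1},\qquad f(s)=s.$$

We check the relations. All the $\hat x_v$ commute with each other. If $v$ and $w$ are adjacent, then $\bar x_v$ fixes $[1,w]$, so it commutes with $\hat x_w$. In the same way $\bar x_w$ commutes with $\hat x_v$. Therefore $f(x_v)$ and $f(x_w)$ are the conjugates of the commuting elements $\bar x_v$ and $\bar x_w$ by the same element $\hat x_v\hat x_w$. Clearly $sf(x_v)s^{-1}=f(x_{s(v)})$. So $f$ is a homomorphism. Since $f(x_v)^r=1$, it factors through $A_L(r)\rtimes S$.

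For $u\in V$, the walls $[g,v]$ with $g\in P_{V\setminus u}$ and $v\in V$ are pairwise close. They form a $P_{V\setminus u}$-invariant set $\WW_u$, and
$$f(A_{V\setminus u})\leq A_{\WW_u}\rtimes P_{V\setminus u},$$
where $A_{\WW_u}$ is free abelian of finite rank. Consequently
\begin{equation}\label{finite}
\text{each conjugate of $A_{V\setminus u}$ has finite image in $A_{\widehat L}(r')\rtimes(P\rtimes S)$, for all $r'$.}
\end{equation}

Abelianizing the $A_{\widehat L}$-component of $f$ gives a cocycle $c:A_L\rtimes S\to\Z\WW$. It satisfies $c(\gamma\gamma')=c(\gamma)+\bar\gamma\,c(\gamma')$ and
$$c(x_v)=[1,v]-[\bar x_v,v],\qquad c(s)=0.$$

\medskip

\noindent{\bf Step 3: a wall that is crossed essentially.} We claim that there are $h\in N'$ and a wall $\eta$ of type $y$ or $z$ such that $\eta$ has non-zero coefficient in $c(\rho(h))$.

Let $b=[b_1,[b_1,\ldots,[b_1,b_2]\ldots]]$, with $m$ entries $b_1$, where $[g,g']=gg'g^{-1}g'^{-1}$. Then $b\in B$ and $\mu(b)=1$, so $b=\rho(h)$ for some $h\in N'$.

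Let $E=\langle x_y\rangle*\langle x_z\rangle\cong\Z/r*\Z/r$, and let $\theta:A_L\to E$ kill all the other generators. Since $r>m+1$, the Magnus expansion modulo $r$ is defined on $E$ up to degree $m+1$. Let $P_0$ be the image of $E$ under the expansion up to degree $m$, and let $E_0=\Ker(E\to P_0)$. On $E_0$, the part of degree $m+1$ of the expansion is a homomorphism to an abelian group. The element $\theta(b)$ lies in $E_0$, and its part of degree $m+1$ is $\alpha^m\beta\operatorname{ad}(X_y)^m(X_z)$. This is non-zero, because the coefficient of $X_y^mX_z$ is $\alpha^m\beta$. So $\theta(b)$ is non-zero in $H_1(E_0;\Z)$.

The group $E$ acts on the tree whose vertices are the elements of $E$ and the cosets of $\langle x_y\rangle$ and $\langle x_z\rangle$. There is an edge $(g,v)$ from $g$ to $g\langle x_v\rangle$ for each $g\in E$ and $v\in\{y,z\}$. Both factors embed in $P_0$, so $E_0$ acts freely. The quotient graph has edge set $P_0\times\{y,z\}$, and $H_1(E_0;\Z)$ embeds in its group of $1$-chains. Let $c_0(g)$ be the image in this group of the path from $1$ to $g$. Then $c_0$ is a cocycle, $c_0(x_v)=(1,v)-(\bar x_v,v)$, and $c_0(\theta(b))\neq0$.

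Setting the other variables equal to zero gives a homomorphism $\bar\theta:P\to P_0$ compatible with $\theta$. It kills $P_{\lk y}$ and $P_{\lk z}$, since $y$ and $z$ are non-adjacent. So we can define a $\bar\theta$-equivariant map
$$\psi:\Z\WW\to\Z[P_0\times\{y,z\}]$$
that sends $[g,v]$ to $(\bar\theta(g),v)$ if $v\in\{y,z\}$, and to $0$ otherwise. The cocycles $\psi c$ and $c_0\theta$ agree on the generators of $A_L$, so they are equal on $A_L$. Hence $\psi(c(b))\neq0$, which proves the claim.

\medskip

\noindent{\bf Step 4: the new homomorphism.} Let $V'$ be the $S'$-orbit of $\eta$, and let $L'$ be the subgraph of $\widehat L$ induced on $V'$. The image of $f\rho$ lies in $A_{\widehat L}\rtimes S'$. Killing the generators outside $V'$ is an $S'$-equivariant retraction $A_{\widehat L}\to A_{L'}$. We let
$$\rho':F\to A_{L'}\rtimes S'$$
be the composite of $f\rho$ with this retraction. Then (F2) holds, and i) and iii) follow from Step 2 and (\ref{finite}).

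By i) and (F4) for $\rho$, the group $\rho'(F)$ is generated by elements of odd order. This gives (F4) for $\rho'$.

By Step 3 the character $a_\eta$ is non-zero on $\rho'(N')$. Conjugating by elements of $F$, we see that the same holds for every vertex of $L'$. Suppose that these characters were all proportional on $\rho'(N')$. Then the image of $F$ in $\Z^{V'}\rtimes S'$ would be infinite and virtually cyclic. Such a group maps onto $\Z$ or onto the infinite dihedral group, so it has a quotient of order two. This is impossible for a group generated by elements of odd order. So (F3) holds.

We now prove (F1). The element $c(\rho(h))$ is a sum of $S'$-translates of the elements $c(\rho(\lambda))$, $\lambda\in\Lambda$. So some $\eta_0\in V'$ occurs in one of the $c(\rho(\lambda))$. The walls that occur there have the form $[\bar d,v]$ with $d\in D_0$. Therefore $\eta_0$ and all the walls $\lambda\eta_0$, $\lambda\in\Lambda$, have the form $[\bar d,v]$ with $d\in D$.

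Put $g=\bar b_0^{\,k}\in S'\cap P$. By the choice of $k$ and $r$, and by Lemma \ref{tour}, the wall $\eta_0$ is close neither to $g\eta_0$ nor to any $g\lambda\eta_0$. In particular $|V'|\geq2$, and $g\eta_0$ and $g\lambda\eta_0$ lie in the same component of the complement of $L'$. Applying $g^{-1}$, so do $\eta_0$ and $\lambda\eta_0$. The component of $\eta_0$ is thus $S'$-invariant, so it is all of $V'$. Hence $\rho'$ is full.

\medskip

\noindent{\bf Step 5: small sets of generators.} The stabilizer of $\eta$ in $P$ is a conjugate of $P_{\lk y}$ or of $P_{\lk z}$. It lies in the kernel of $(a_y,a_z):P\to(\Z/r)^2$, while $S'\cap P$ maps onto $(\Z/r)^2$. So $|V'|\geq r^2$.

By (\ref{diam}) and Schreier's lemma, $N'$ has a finite generating set consisting of words of length at most $2Cr+1\leq3Cr$. The $A_{\widehat L}$-component of each $f\rho(\lambda)$ is a word of length at most $\kappa$. So the image under $\rho'$ of each of these generators is a word of length at most $3\kappa Cr$ in the generators of $A_{L'}$. Any $n$ of them involve at most $3\kappa Cnr<r^2$ vertices of $L'$. This proves iv).
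\end{proof}

\section{The limit group}\label{limit}

\noindent Fix $\omega$ as in Theorem A. We define full homomorphisms $\rho_j:F\to A_{L_j}\rtimes S_j$ for $j\geq0$, starting from Example \ref{start}. Write $V_j$ for the vertex set of $L_j$, and put
$$K_j=\Ker\rho_j,\qquad N_j=\Ker(F\to S_j).$$
Given $\rho_j$, apply Proposition \ref{main} with $n=j+1$, and with $\Sigma$ the set of elements of $F\setminus K_j$ of length at most $j$. This gives an integer $q_j$. As $\omega$ tends to infinity, we can choose an admissible prime $r_j$ that is larger than all the previous ones and satisfies
\begin{equation}\label{omega}
3q_j+5\leq\omega(r_j).
\end{equation}
Let $\rho_{j+1}$ be the resulting homomorphism. The subgroups $K_j$ increase, and we put
$$\Gamma=F\Big/\bigcup_jK_j.$$
The subgroups $N_j$ decrease and $K_j\leq N_j$. So every $N_j$ contains every $K_i$. Let $\Gamma_j$ be the image of $N_j$ in $\Gamma$.

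\begin{lemma}\label{tower} The $\Gamma_j$ form a descending chain of normal subgroups of finite index, with $\Gamma_0=\Gamma$ and $\bigcap_j\Gamma_j=1$. Each $\Gamma_j/\Gamma_{j+1}$ is a non-trivial $r_j$-group of order at most $r_j^{q_j}$. Consequently:
\begin{itemize}
\item[i)] $\Gamma$ is infinite and residually finite;
\item[ii)] the order of a finite subgroup of $\Gamma_j$ involves only the primes $r_i$ with $i\geq j$;
\item[iii)] a finite $p$-subgroup of $\Gamma$ has order at most $p^{q_j}$ if $p=r_j$, and is trivial if $p$ is none of the $r_j$.
\end{itemize}
\end{lemma}
\begin{proof} We have $\Gamma_j/\Gamma_{j+1}=N_j/N_{j+1}$, so the statement on indices is Proposition \ref{main} ii). Let $w\in F$ have length at most $j$ and be non-trivial in $\Gamma$. Then $w\notin K_j$, so $w\notin N_{j+1}$ by Proposition \ref{main} v). Thus the intersection is trivial. Every finite subgroup therefore embeds in some $\Gamma/\Gamma_i$, and the rest follows because the $r_j$ are distinct.
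\end{proof}

\begin{lemma}\label{parabolic} For all $j$, all $u\in V_j$ and all $g\in A_{L_j}$, the group $\rho_j^{-1}(gA_{V_j\setminus u}g^{-1})$ has finite image in $\Gamma$.
\end{lemma}
\begin{proof} By Proposition \ref{main} iii) it has finite image under $\rho_{j+1}^{(r_{j+1})}$. By Proposition \ref{main} i), the kernel of that homomorphism lies in $K_{j+2}$.
\end{proof}

\begin{theorem}\label{lower} For every $j$ and every ring $R$, we have $\ucd_R\Gamma_j=\infty$.
\end{theorem}
\begin{proof} Let $i\geq j$. By Proposition \ref{main} iv) and Lemma \ref{parabolic}, the group $\Gamma_{i+1}$ has a finite generating set in which any $i+1$ elements generate a finite group. Since $\Gamma_{i+1}$ is infinite, this set has a minimal subset generating an infinite group. That subset has at least $i+2$ elements. Lemma \ref{helly} gives $\ucd_R\Gamma_j\geq i+1$, and $i$ is arbitrary.
\end{proof}

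\begin{theorem}\label{upper} Let $R$ be a ring in which the primes $r_i$, $i\geq j$, are invertible. Then $\hd_R\Gamma_j\leq1$ and $\cd_R\Gamma_j=2$.
\end{theorem}
\begin{proof} Let $M$ be an $R\Gamma_j$-module and let $x\in H_n(\Gamma_j;M)$ with $n\geq2$. The group $\Gamma_j$ is the direct limit of the groups $N_j/K_i$. So $x$ comes from $H_n(N_j/K_i;M)$ for some $i\geq j$. The subgroup $B_i=N_i/K_i$ has index $|N_j:N_i|$ in $N_j/K_i$, and this index is invertible in $R$. By transfer, $x$ comes from $H_n(B_i;M)$.

Identify $B_i$ with $\rho_i(N_i)\leq A_{L_i}$ and pick $u\in V_i$. The group $A_{L_i}$ is an HNN extension of $A_{V_i\setminus u}$ with stable letter $x_u$. So $B_i$ acts on the Bass--Serre tree $T$ of this splitting. By Lemma \ref{parabolic}, its vertex stabilizers have finite image in $\Gamma_j$.

Let $J$ be the normal subgroup of $B_i$ generated by the elements that fix a vertex and are trivial in $\Gamma_j$. Since $J$ is generated by elements fixing vertices, $T/J$ is a tree. The group $B_i/J$ acts on it, and its stabilizers are isomorphic to finite subgroups of $\Gamma_j$. Their orders are invertible in $R$ by Lemma \ref{tower}. Hence $H_n(B_i/J;M)=0$. The map $B_i\to\Gamma_j$ factors through $B_i/J$, so $x=0$.

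Thus $\hd_R\Gamma_j\leq1$. As $\Gamma_j$ is countable, $\cd_R\Gamma_j\leq2$ (\cite{Bieri} Theorem 4.6). A group with $\cd_R\leq1$ acts on a tree with finite stabilizers, by Dunwoody's theorem \cite{Dunwoody}. Such a tree is a classifying space for proper actions, so Theorem \ref{lower} excludes this.
\end{proof}

\begin{proof}[Proof of Theorem A] Part iii) is Theorem \ref{lower}. In a field, or in $\Zp$, all primes but at most one are invertible. So ii) follows from Theorem \ref{upper} with $j$ large. For i), let $\ell=q_j$ if $p=r_j$, and let $\ell=0$ if $p$ is none of the $r_j$. By Lemma \ref{tower} the finite $p$-subgroups have order at most $p^\ell$, and $3\ell+5\leq\omega(p)$ by (\ref{omega}). Now apply Proposition \ref{local}.
\end{proof}

The primes $r_j$ can be taken from any prescribed infinite set. At every other prime $p$, Theorem \ref{upper} shows that $\Gamma$ itself has cohomological dimension two over $\Zp$.

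\begin{proof}[Proof of Theorem B] Let $H\leq\Gamma$ be finite, put $W=WH$, and let $M$ be a $\Z W$-module that is projective over every finite subgroup. Fix a prime $p$. Choose $j$ so large that $\Gamma_j\cap H=1$ and that $r_i\neq p$ for all $i\geq j$. Then $\Gamma_j\cap N_\Gamma(H)$ embeds in $W$ with finite index. By Theorem \ref{upper} and Lemma \ref{serre}, the module $M\otimes\Zp$ has flat dimension at most one over $\Zp W$.

So for $n\geq2$ the groups $\operatorname{Tor}_n^{\Z W}(-,M)$ vanish after localization at every prime, and hence vanish. Thus $\fd_{\Z W}M\leq1$. Over a countable ring every flat module has projective dimension at most one \cite{Simson}. Therefore $\pd_{\Z W}M\leq2$.
\end{proof}

\section{Finitely presented examples}\label{fp}

\noindent We use the following consequence of Sapir's aspherical Higman embedding \cite{Sapir}.

\begin{theorem}[\cite{Leary} Theorem 3.3]\label{sapir} Let $Q$ be a recursive subgroup of the free group $F$ of rank two. Then the HNN extension $\langle F,\tau\mid\tau^{-1}w\tau=w,\ w\in Q\rangle$ embeds in a finitely presented group of cohomological dimension two.
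\end{theorem}

\begin{proof}[Proof of Theorem C] Every choice in the proof of Proposition \ref{main} can be made by a search through decidable conditions, and so can the choice of $r_j$ when $\omega$ is computable. So we can compute $\rho_j$ for each $j$. By the proof of Lemma \ref{tower}, a word of length at most $j$ is trivial in $\Gamma$ if and only if it lies in $K_j$. The word problem in $A_{L_j}\rtimes S_j$ is solvable. Hence $Q=\Ker(F\to\Gamma)$ is recursive.

The double $\Delta=F*_QF'$, where $F'$ is a second copy of $F$, embeds in the HNN extension of Theorem \ref{sapir} as $\langle F,\tau^{-1}F\tau\rangle$. So it embeds in a finitely presented group $K$ with $\cd K\leq2$. Let $\varphi:\Delta\to\Gamma$ be the quotient map on $F$ and trivial on $F'$. Following Higman's rope trick (\cite{LS} IV.7), put
$$\Gamma^*=\big\langle K\times\Gamma,\ \sigma\ \big|\ \sigma^{-1}(d,1)\sigma=(d,\varphi(d)),\ d\in\Delta\big\rangle.$$

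This group is finitely presented. Indeed, consider the relations of $K$, the relations saying that the generators of $K$ and $\Gamma$ commute, and the conjugation relations for the four generators of $\Delta$. If $w\in Q$ and $w'\in F'$ is its copy, then $w=w'$ in $K$, and these finitely many relations give
$$(w,w)=\sigma^{-1}(w,1)\sigma=\sigma^{-1}(w',1)\sigma=(w',1)=(w,1).$$
So they imply the relations of $\Gamma$.

Since $\Gamma\leq\Gamma^*$, we have $\ucd_R\Gamma^*=\infty$ for every $R$. A finite subgroup of $\Gamma^*$ is conjugate into $K\times\Gamma$, and so into $\Gamma$ because $K$ is torsion free. This gives the bound on the $p$-subgroups.

Fix $p$, and let $X$ be the $\Gamma$-complex given by Proposition \ref{local}. It is simply connected, $\Zp$-acyclic and of dimension at most $\omega(p)$. Choose a $3$-dimensional model for $\operatorname{E}K$. Choose a $2$-dimensional model for $\operatorname{E}\Delta$, which exists because $\Delta$ is an amalgam of free groups. The complex $\operatorname{E}K\times X$ is simply connected, and $\Delta$ acts freely on $\operatorname{E}\Delta$. So for each of the two embeddings of $\Delta$ in $K\times\Gamma$ there is an equivariant cellular map $\operatorname{E}\Delta\to\operatorname{E}K\times X$.

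Use these maps to form a tree of spaces over the Bass--Serre tree of $\Gamma^*$, with vertex spaces $\operatorname{E}K\times X$ and edge spaces $\operatorname{E}\Delta$. The result is a proper $\Gamma^*$-complex of dimension at most $\omega(p)+3$. It is $\Zp$-acyclic because all its vertex and edge spaces are.
\end{proof}

\end{document}
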